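\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rel}[1]{\mathbf{#1}}
\newcommand{\Rk}{\mathscr{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[Promise CSPs whose obstructions exclude a ladder]{Promise constraint satisfaction problems whose obstructions exclude a ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves a collapse theorem for local consistency in promise constraint satisfaction. Singleton arc consistency tests a value by fixing it and running arc consistency. Nesting such tests gives a hierarchy of polynomial-time algorithms. We show that a finite promise template solved by any level of this hierarchy is solved by singleton arc consistency. In terms of homomorphism duality, a template with an obstruction set that excludes some ladder as a minor has an obstruction set consisting of cacti. We characterise these templates by the existence of a homomorphism between two explicit finite structures, so the property is decidable. For problems without a promise, the collapse follows from algebraic results of Barto and Kozik. Our proof uses the Graham--Rothschild theorem instead, and covers templates that sandwich no finite structure of bounded width. Whether the collapse extends to all obstruction sets of bounded treewidth remains open.
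\end{abstract}

\maketitle

\section{Introduction}

A \emph{promise constraint satisfaction problem} (promise CSP) is given by a \emph{template}, a pair $(\rel A,\rel B)$ of finite relational structures with a homomorphism $\rel A\to\rel B$. The task is to distinguish structures that map to $\rel A$ from those that do not map to $\rel B$ \cite{BBKO21}. The case $\rel A=\rel B$ is the ordinary CSP. Among the basic algorithms for these problems are the local consistency tests, and a template solved by one of them is said to have \emph{bounded width}. Equivalently, every structure that does not map to $\rel B$ receives a homomorphism from a structure of bounded treewidth that does not map to $\rel A$ \cite{FV98,AD22}.

For ordinary CSPs, bounded width is well understood. Barto and Kozik \cite{BK14} gave a decidable characterisation, Barto \cite{Bar16} showed that the hierarchy of consistency tests collapses, and Kozik \cite{Koz21} showed that it collapses to \emph{singleton arc consistency} (SAC), and even to a weaker test that only follows paths. These proofs rely on composing polymorphisms, which is not possible for promise templates. To our knowledge, it is open both whether the hierarchy collapses for promise CSPs and whether bounded width is decidable for them. The analogy with CSPs is an unreliable guide here: Larrauri \cite{Lar25} proved that it is undecidable whether a promise template is solved by the basic linear programming relaxation.

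What is known for general templates concerns mostly the lowest levels. Arc consistency is characterised by the power set construction of Feder and Vardi \cite{FV98,BBKO21}. Algorithms with one layer of singleton tests were characterised by polymorphisms by Chen, Dalmau, and Gru{\ss}ien \cite{CDG13} for CSPs, and by Ciardo and \v Zivn\'y \cite{CZ23} and Zhuk \cite{Zhu25} in the promise setting. Zhuk's argument uses the Hales--Jewett theorem, and it is the closest precedent for the Ramsey step in our proof. For the higher levels, Atserias and Dalmau \cite{AD22} obtained necessary conditions and lower bounds.

In the present paper, we prove the collapse, for all finite templates, of the part of the hierarchy obtained by nesting singleton tests to an arbitrary fixed depth. This part has a description that does not mention algorithms. By the grid theorem \cite{RS86}, bounded width means that there is an obstruction set excluding some $k\times k$ grid as a minor. We treat obstruction sets that exclude some $2\times k$ grid, called a \emph{ladder}. These include all classes of bounded treedepth or bounded feedback vertex number, and the classes obtained from them by gluing at cut vertices. Theorem~\ref{thm:main} states that a template with such an obstruction set is solved by SAC, and that this happens exactly when an explicit finite structure $\Rk(\rel A)$ maps to $\rel B$. We do not settle the case of general grids.

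The elements of $\Rk(\rel A)$ are subsets of $A$, each equipped with a linear order on its own subsets. Such orders can be read off from a weak form of consistency (Section~\ref{sec:cycles}). The main observation is that one such order induces an order on the set of \emph{all} of them, in a way compatible with projections. This lets us apply the Graham--Rothschild theorem repeatedly, gaining one level of consistency each time (Section~\ref{sec:refining}). In Section~\ref{sec:consequences} we derive some consequences, and show that the theorem cannot be obtained from the CSP case through a finite sandwich.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\pi_i$ for the projection of a tuple to its $i$-th entry. All structures are finite and nonempty, and have a common finite signature with positive arities.

\subsection{Structures and obstructions}

We write $\rel I\to\rel A$ if there is a homomorphism from $\rel I$ to $\rel A$. A \emph{constraint} of $\rel I$ is an expression $c=R(x_1,\dots,x_k)$ with $(x_1,\dots,x_k)\in R^{\rel I}$. The \emph{nodes} of $\rel I$ are its elements and its constraints. The \emph{incidence graph} of $\rel I$ is the multigraph on the nodes with one edge between $c$ and $x_i$ for each constraint $c$ and each position $i$. A homomorphism $\rel J\to\rel I$ maps nodes of $\rel J$ to nodes of $\rel I$.

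A \emph{block} of a graph is a maximal connected subgraph without a cut vertex. A structure is a \emph{cactus} if each block of its incidence graph is a vertex, an edge, or a cycle, where two parallel edges count as a cycle. A class of structures \emph{excludes a ladder} if, for some $k$, none of their incidence graphs has the $2\times k$ grid as a minor. Cacti exclude the $2\times3$ grid.

\begin{definition}
An \emph{obstruction set} for a template $(\rel A,\rel B)$ is a class $\mathscr F$ of structures such that $\rel F\not\to\rel A$ for all $\rel F\in\mathscr F$, and for every $\rel I\not\to\rel B$ there is $\rel F\in\mathscr F$ with $\rel F\to\rel I$.
\end{definition}

\subsection{Singleton consistency}

Fix a structure $\rel A$. We assign to each node $u$ of a structure $\rel I$ a set of values: $D_x=A$ for an element $x$, and $D_c=R^{\rel A}$ for a constraint $c=R(x_1,\dots,x_k)$. A homomorphism $\rel I\to\rel A$ is the same as a choice of values $s(u)\in D_u$ that \emph{satisfies} every edge of the incidence graph, i.e., such that $\pi_i(s(c))=s(x_i)$ for all $c$ and $i$.

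\begin{definition}
A \emph{subinstance} of $\rel I$ (over $\rel A$) is a family $S$ of nonempty sets $S_u\subseteq D_u$, one for each node, such that $\pi_i(S_c)=S_{x_i}$ for all constraints $c=R(x_1,\dots,x_k)$ and all $i\in[k]$.

Every subinstance has \emph{depth $0$}. A subinstance $S$ has \emph{depth $j+1$} if, for every node $u$ and every $a\in S_u$, there is a subinstance $S'$ of depth $j$ such that $S'_u=\{a\}$ and $S'_v\subseteq S_v$ for all $v$.
\end{definition}

By induction, depth $j+1$ implies depth $j$. For fixed $j$, the existence of a subinstance of depth $j$ is decided in polynomial time by repeatedly deleting values that fail the test. We call this algorithm the \emph{$j$-th level of the singleton hierarchy}. Level $0$ is arc consistency. The usual SAC algorithm is the weakening of level $1$ in which $u$ ranges only over elements.

If $h\colon\rel J\to\rel I$ is a homomorphism and $S$ is a subinstance of $\rel I$, then its \emph{pullback} $u\mapsto S_{h(u)}$ is a subinstance of $\rel J$. The pullback has depth $j$ whenever $S$ does: for a node $u$ of $\rel J$, pull back the witnesses for $h(u)$.

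We also need a weaker test, which is a form of Kozik's singleton linear arc consistency \cite{Koz21}. A \emph{step} from an element $y$ to an element $z$ is a triple $(c,i,i')$, where $c=R(x_1,\dots,x_k)$ is a constraint, $i\ne i'$, $x_i=y$, and $x_{i'}=z$. With respect to a subinstance $S$, this step \emph{leads from $a$ to $b$} if some $t\in S_c$ has $\pi_i(t)=a$ and $\pi_{i'}(t)=b$.

\begin{definition}
A subinstance $S$ is \emph{cycle consistent} if the following holds for every element $x$, every $a\in S_x$, and every sequence of $m\ge1$ consecutive steps that starts and ends at $x$. There are values $a=a_0,a_1,\dots,a_m=a$ such that the $l$-th step leads from $a_{l-1}$ to $a_l$ for each $l\in[m]$.
\end{definition}

If SAC accepts, with a subinstance $S$, then $S$ is cycle consistent. Indeed, we may choose $a_1,\dots,a_m$ one by one inside a subinstance $S'$ with $S'_x=\{a\}$.

All of these tests accept every structure that maps to $\rel A$. A test \emph{solves} $(\rel A,\rel B)$ if every structure that it accepts maps to $\rel B$.

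\section{Rankings}\label{sec:rankings}

\begin{definition}
A \emph{ranking} of a finite nonempty set $S$ is a list $\alpha$ of all nonempty subsets of $S$, without repetitions, in which every set precedes its proper subsets. The first term of $\alpha$ is $S$. We call it the \emph{support} of $\alpha$, and denote it by $\supp\alpha$. For a finite set $X$, let $\Rk(X)$ be the set of all rankings of nonempty subsets of $X$.

Given a map $\pi\colon X\to Y$ and $\alpha\in\Rk(X)$ with support $S$, we define $\pi_*\alpha\in\Rk(Y)$ to be the ranking of $\pi(S)$ in which $U$ precedes $U'$ if and only if $S\cap\pi^{-1}(U)$ precedes $S\cap\pi^{-1}(U')$ in $\alpha$.
\end{definition}

It is immediate that $(\rho\circ\pi)_*=\rho_*\circ\pi_*$. Typical rankings arise by giving positive weights to the points of $S$ and listing the subsets from the heaviest to the lightest. Whenever we list sets by a rule that leaves ties, the remaining ties are broken arbitrarily.

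\begin{definition}
The structure $\Rk(\rel A)$ has universe $\Rk(A)$, and for each symbol $R$ of arity $k$,
\[
  R^{\Rk(\rel A)}=\{(\pi_{1*}\beta,\dots,\pi_{k*}\beta)\mid\beta\in\Rk(R^{\rel A})\}.
\]
A \emph{ranked subinstance} of $\rel I$ is a family $\alpha$ of rankings $\alpha_u\in\Rk(D_u)$, one for each node, such that $\pi_{i*}\alpha_c=\alpha_{x_i}$ for all constraints $c=R(x_1,\dots,x_k)$ and all $i\in[k]$.
\end{definition}

Thus $\rel I$ has a ranked subinstance if and only if $\rel I\to\Rk(\rel A)$. The supports of a ranked subinstance $\alpha$ form a subinstance, denoted by $\supp\alpha$, and ranked subinstances can be pulled back along homomorphisms. Rankings of one-point sets give a homomorphism $\rel A\to\Rk(\rel A)$. If $f\colon\rel A\to\rel C$ is a homomorphism, then so is $f_*\colon\Rk(\rel A)\to\Rk(\rel C)$.

\begin{theorem}\label{thm:main}
The following are equivalent for every template $(\rel A,\rel B)$.
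\begin{enumerate}[label={\normalfont(\arabic*)}]
\item It has an obstruction set that excludes a ladder.
\item It is solved by some level of the singleton hierarchy.
\item There is a homomorphism $\Rk(\rel A)\to\rel B$.
\item Every structure with a cycle consistent subinstance maps to $\rel B$.
\item It is solved by singleton arc consistency.
\item It has an obstruction set consisting of cacti.
\end{enumerate}
\end{theorem}

The proof occupies the next three sections. The main implication is (2)~$\Rightarrow$~(3).

\subsection{Example: 2-SAT}

Let $\rel A$ have universe $\{0,1\}$ and only binary relations. Let $f(\alpha)$ be the point of the first one-point set in $\alpha$. We check that $f\colon\Rk(\rel A)\to\rel A$ is a homomorphism.

Take $\beta\in\Rk(R^{\rel A})$ with support $S$. For $i=1,2$, let $T_i$ be the nonempty set of tuples in $S$ whose $i$-th entry is $f(\pi_{i*}\beta)$. We need $T_1\cap T_2\neq\emptyset$. Otherwise, writing $<$ for the order of $\beta$, we would have
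\[
  T_1<S\setminus T_1\le T_2<S\setminus T_2\le T_1,
\]
which is impossible. This example includes $2$-colouring of graphs. Since all trees are $2$-colourable, cacti cannot be replaced by trees in Theorem~\ref{thm:main}.

\section{Prelude: Rankings from cycles}\label{sec:cycles}

We begin with the two easier steps, which lead from cacti to cycle consistency, and from there to rankings.

\begin{lemma}\label{lem:cactus}
If every cactus that maps to $\rel I$ also maps to $\rel A$, then $\rel I$ has a cycle consistent subinstance.
\end{lemma}

\begin{proof}
A \emph{cactus over} an element $x$ is a cactus $\rel F$ with a root element $y$ and a homomorphism to $\rel I$ that sends $y$ to $x$. Its \emph{value set} is $\{g(y)\mid g\colon\rel F\to\rel A\}$, which is nonempty by the assumption. Gluing two cacti over $x$ at their roots gives a cactus over $x$ whose value set is the intersection of the two value sets. Since $A$ is finite, there is a cactus $\rel F_x$ over $x$ whose value set $S_x$ is contained in all the others. For $c=R(x_1,\dots,x_k)$, put
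\[
  S_c=R^{\rel A}\cap(S_{x_1}\times\dots\times S_{x_k}).
\]

Let $\rel F_c$ consist of a constraint $R(y_1,\dots,y_k)$ on distinct elements, with a copy of $\rel F_{x_i}$ attached by its root at each $y_i$. Every homomorphism $\rel F_c\to\rel A$ sends $(y_1,\dots,y_k)$ into $S_c$. Rooted at $y_i$, this structure is a cactus over $x_i$, so its value set contains $S_{x_i}$. Hence $\pi_i(S_c)=S_{x_i}$, and $S$ is a subinstance.

Now let $(c_l,i_l,i'_l)$, for $l\in[m]$, be consecutive steps from $x$ to $x$. Take disjoint copies of $\rel F_{c_1},\dots,\rel F_{c_m}$, and identify $y_{i'_l}$ in the $l$-th copy with $y_{i_{l+1}}$ in the next one, with $l$ taken modulo $m$. Since $i_l\ne i'_l$, this creates exactly one new cycle, which is a block. Rooted at $y_{i_1}$ of the first copy, the result is a cactus over $x$. Every $a\in S_x$ lies in its value set, and a homomorphism that sends the root to $a$ provides the required values $a_0,\dots,a_m$.
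\end{proof}

The next proof uses a digraph of implications between subsets of domains, as in the weak Prague instances of Barto and Kozik \cite{BK16}.

\begin{lemma}\label{lem:ranked}
If $\rel I$ has a cycle consistent subinstance over $\rel A$, then $\rel I\to\Rk(\rel A)$.
\end{lemma}

\begin{proof}
Let $S$ be cycle consistent. Consider the digraph whose vertices are the pairs $(x,U)$, where $x$ is an element and $\emptyset\ne U\subseteq S_x$. It has an arc from $(x,U)$ to $(x,U')$ whenever $U\subseteq U'$. For each step $(c,i,i')$ from $y$ to $z$, it also has the arcs
\[
  (y,U)\longrightarrow\bigl(z,\ \pi_{i'}(S_c\cap\pi_i^{-1}(U))\bigr).
\]

We claim that a directed path from $(x,U)$ to $(x,U')$ implies $U\subseteq U'$. This is clear if the path uses no steps. Otherwise, take $a\in U$ and apply cycle consistency to the steps of the path. By induction along the path, each set on it contains the current value $a_l$. In particular, $a=a_m\in U'$. Consequently, two distinct pairs with the same element $x$ lie in different strong components.

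Number the strong components by distinct integers so that the numbers do not increase along arcs, and let $r(x,U)$ be the number of the component of $(x,U)$. Let $\alpha_x$ list the nonempty subsets $U\subseteq S_x$ by increasing $r(x,U)$. There are no ties, and $\alpha_x$ is a ranking. For a constraint $c=R(x_1,\dots,x_k)$ and a nonempty $T\subseteq S_c$, put
\[
  r_c(T)=\max_{i\in[k]}r(x_i,\pi_i(T)).
\]
Let $\alpha_c$ list these sets by increasing $r_c$, breaking ties by decreasing size. Enlarging $T$ does not increase $r_c(T)$, so $\alpha_c$ is a ranking.

Finally, let $T=S_c\cap\pi_i^{-1}(U)$ for a nonempty $U\subseteq S_{x_i}$. Then $\pi_i(T)=U$, and for each $i'\ne i$ there is an arc from $(x_i,U)$ to $(x_{i'},\pi_{i'}(T))$. Therefore $r_c(T)=r(x_i,U)$, which shows that $\pi_{i*}\alpha_c=\alpha_{x_i}$.
\end{proof}

\section{Refining ranked subinstances}\label{sec:refining}

The support of a ranked subinstance need not pass any singleton test. We show that it can be made to pass nested tests of any depth, by passing to a larger structure that still does not map to $\rel B$. This plays the role that the sparse incomparability lemma plays for arc consistency \cite{FV98}.

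\begin{theorem}\label{thm:depth}
Let $\alpha$ be a ranked subinstance of $\rel I$, and suppose that $\rel I\not\to\rel B$. For every $j\ge0$, there are a structure $\rel J\not\to\rel B$ and a homomorphism $\rel J\to\rel I$ along which the pullback of $\supp\alpha$ has depth $j$.
\end{theorem}

We prove the theorem using two lemmas.

\subsection{Ordering the rankings}

A surjection $f\colon L\to L'$ between finite linear orders is \emph{rigid} if, for all $a\in L$ and all $b<f(a)$ in $L'$, there is $a'<a$ with $f(a')=b$. Equivalently, the values of $f$ make their first appearances in increasing order. A composition of rigid surjections is rigid.

A ranking $\beta$ of $X$ defines a linear order $<_\beta$ on $\Rk(X)$: we compare two lists lexicographically, using $\beta$ to compare their terms. No list in $\Rk(X)$ is a proper prefix of another one, because the first term determines the length.

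\begin{lemma}\label{lem:rigid}
Let $\pi\colon X\to Y$ be a surjection, let $\beta$ be a ranking of $X$, and let $\gamma=\pi_*\beta$. Then
\[
  \pi_*\colon(\Rk(X),<_\beta)\to(\Rk(Y),<_\gamma)
\]
is a rigid surjection.
\end{lemma}

\begin{proof}
Write $\widehat U=\pi^{-1}(U)$, and call sets of this form \emph{saturated}. Let $\delta\in\Rk(Y)$ have support $U$. List the nonempty sets $T\subseteq\widehat U$ by the position of $\pi(T)$ in $\delta$, breaking ties by decreasing size. This gives a ranking $\widehat\delta$ of $\widehat U$ with $\pi_*\widehat\delta=\delta$. Hence $\pi_*$ is surjective.

Now let $\alpha\in\Rk(X)$ have support $S$, let $\varepsilon=\pi_*\alpha$, and suppose that $\delta<_\gamma\varepsilon$. We need to find $\alpha'<_\beta\alpha$ with $\pi_*\alpha'=\delta$.

\smallskip\noindent\emph{Case 1: $S\ne\widehat U$.}
Comparing the first terms of $\delta$ and $\varepsilon$, we see that $U$ precedes or equals $\pi(S)$ in $\gamma$. Thus, in $\beta$, the set $\widehat U$ precedes or equals $\pi^{-1}(\pi(S))$, which in turn precedes or equals its subset $S$. Since $\widehat U\ne S$, we may take $\alpha'=\widehat\delta$.

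\smallskip\noindent\emph{Case 2: $S=\widehat U$.}
Both $\delta$ and $\varepsilon$ are rankings of $U$. Let $p$ be the first position where they differ, and put $M=\delta_p$ and $N=\varepsilon_p$. Then $M$ precedes $N$ in $\gamma$, so $\widehat M$ precedes $\widehat N$ in $\beta$.

Let $P$ be the family of sets that precede $\widehat N$ in $\alpha$. Its saturated members are the preimages of $\delta_1,\dots,\delta_{p-1}$, and $\alpha$ lists them in this order. In particular, $\widehat M\notin P$. Put
\[
  Q=\{T\mid\widehat M\subseteq T\subseteq S,\ T\notin P\}.
\]
The only saturated member of $Q$ is $\widehat M$, because every proper superset of $M$ inside $U$ is among $\delta_1,\dots,\delta_{p-1}$.

Define $\alpha'$ by listing first $P$ in the order of $\alpha$, then $Q$ by decreasing size, and then the remaining nonempty subsets of $S$ in the order of $\widehat\delta$. Both $P$ and $P\cup Q$ are closed under taking supersets inside $S$. Within each of the three parts, sets precede their proper subsets. Hence $\alpha'$ is a ranking. It lists the saturated sets in the order given by $\delta$, so $\pi_*\alpha'=\delta$.

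The lists $\alpha$ and $\alpha'$ agree on the initial part $P$. The next term of $\alpha$ is $\widehat N$. The next term of $\alpha'$ contains $\widehat M$, and therefore precedes $\widehat N$ in $\beta$. Thus $\alpha'<_\beta\alpha$.
\end{proof}

\subsection{Gaining one level}

We use the Graham--Rothschild theorem in the form known as the dual Ramsey theorem.

\begin{theorem}[\cite{GR71}]\label{thm:gr}
For all positive integers $k\le m$ and $r$, there is $n\ge m$ with the following property. For every $r$-colouring of the rigid surjections $[n]\to[k]$, there is a rigid surjection $g\colon[n]\to[m]$ such that the maps $f\circ g$, where $f\colon[m]\to[k]$ is a rigid surjection, all have the same colour.
\end{theorem}

The point of the next lemma is that the witnesses for the singleton tests are themselves ranked, so that the lemma can be applied to them in turn.

\begin{lemma}\label{lem:step}
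Let $\alpha$ be a ranked subinstance of $\rel I$ with support $S$, and suppose that $\rel I\not\to\rel B$. There are a structure $\rel I'\not\to\rel B$, a homomorphism $h\colon\rel I'\to\rel I$, and ranked subinstances $\alpha^1,\dots,\alpha^n$ of $\rel I'$ such that, for every node $u$ of $\rel I'$,
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $\supp\alpha^t_u\subseteq S_{h(u)}$ for all $t\in[n]$, and
\item for every $a\in S_{h(u)}$ there is $t\in[n]$ with $\supp\alpha^t_u=\{a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a node $v$ of $\rel I$, let $L_v$ be the set $\Rk(S_v)$ ordered by $<_{\alpha_v}$. By Lemma~\ref{lem:rigid}, the map $\pi_{i*}\colon L_c\to L_{x_i}$ is a rigid surjection for every constraint $c=R(x_1,\dots,x_k)$ and every $i$. Let $m=\max_v|L_v|$.

Choose $n$ with the following property. Whenever we are given, for each element $x$ of $\rel I$, a colouring of the rigid surjections $[n]\to L_x$ by elements of $B$, there is a single rigid surjection $g\colon[n]\to[m]$ that satisfies the conclusion of Theorem~\ref{thm:gr} for all these colourings. Such an $n$ is obtained by applying the theorem once for each element and composing the resulting surjections. Later applications preserve the earlier conclusions, because rigid surjections compose.

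The elements of $\rel I'$ are the pairs $(x,f)$, where $x\in I$ and $f\colon[n]\to L_x$ is a rigid surjection. For each constraint $c=R(x_1,\dots,x_k)$ of $\rel I$ and each rigid surjection $f\colon[n]\to L_c$, the structure $\rel I'$ has the constraint
\begin{equation}\label{eq:constraint}
  R\bigl((x_1,\pi_{1*}\circ f),\dots,(x_k,\pi_{k*}\circ f)\bigr).
\end{equation}
The map $h(x,f)=x$ is a homomorphism.

We associate with each node $u$ of $\rel I'$ a surjection $f_u\colon[n]\to L_{h(u)}$. For an element, it is the second component. For a constraint, it is any one map $f$ that produces this constraint in \eqref{eq:constraint}. Put $\alpha^t_u=f_u(t)$. By \eqref{eq:constraint}, each $\alpha^t$ is a ranked subinstance. Item (a) holds by the definition of $L_{h(u)}$. Item (b) holds because $f_u$ is surjective and $L_{h(u)}$ contains the ranking of $\{a\}$.

It remains to show that $\rel I'\not\to\rel B$. Suppose that $\varphi\colon\rel I'\to\rel B$ is a homomorphism. By the choice of $n$, there are a rigid surjection $g\colon[n]\to[m]$ and elements $b_x\in B$ such that $\varphi(x,f\circ g)=b_x$ for all $x\in I$ and all rigid surjections $f\colon[m]\to L_x$. Given a constraint $c=R(x_1,\dots,x_k)$ of $\rel I$, pick any rigid surjection $f\colon[m]\to L_c$. Each $\pi_{i*}\circ f$ is a rigid surjection, so $\varphi$ sends the constraint produced by $f\circ g$ to $(b_{x_1},\dots,b_{x_k})$. Hence this tuple lies in $R^{\rel B}$, and $x\mapsto b_x$ is a homomorphism $\rel I\to\rel B$, a contradiction.
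\end{proof}

\subsection{Proof of Theorem~\ref{thm:depth}}

We use induction on $j$, for all $\rel I$ and $\alpha$ at once. For $j=0$, take $\rel J=\rel I$. Assume that the theorem holds for $j$, and let $\rel I_0=\rel I'$ and $\alpha^1,\dots,\alpha^n$ be given by Lemma~\ref{lem:step}. We construct homomorphisms
\[
  \rel I_n\to\dots\to\rel I_1\to\rel I_0\to\rel I
\]
between structures none of which maps to $\rel B$. Given $\rel I_{t-1}$, we obtain $\rel I_t$ by applying the inductive assumption to $\rel I_{t-1}$ and the pullback of $\alpha^t$ to it. Then the pullback of $\supp\alpha^t$ to $\rel I_t$ has depth $j$, and so does its further pullback to $\rel J=\rel I_n$.

Properties (a) and (b) are preserved under pullback. Therefore these $n$ subinstances of $\rel J$ witness that the pullback of $\supp\alpha$ has depth $j+1$. \qed

\section{Excluding a ladder}

We now connect depth with ladders. The \emph{$2$-treedepth} $\td_2(G)$ of a graph $G$, where parallel edges are ignored, is defined recursively. It is $0$ if $G$ has no vertices. It is the maximum over the blocks of $G$ if there is more than one block. It is $1+\min_v\td_2(G-v)$ if $G$ is a single block.

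\begin{theorem}[Huynh, Joret, Micek, Seweryn, and Wollan \cite{HJMSW22}]\label{thm:ladder}
For every $k$ there is $d$ such that every graph $G$ without the $2\times k$ grid as a minor has $\td_2(G)\le d$.
\end{theorem}

\begin{lemma}\label{lem:blocks}
If the incidence graph $G$ of $\rel F$ has $\td_2(G)\le d$, and $\rel F$ has a subinstance of depth $2d$, then $\rel F\to\rel A$.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $d$. Let $S$ be a subinstance of depth $2d$, let $W$ be a set of nodes with $\td_2(G[W])\le d$, and let $u\in W$ and $a\in S_u$. Then there are values $s(w)\in S_w$, for $w\in W$, that satisfy all edges of $G[W]$ and have $s(u)=a$. For $d=0$ this is vacuous.

Let $d\ge1$, and assume first that $G[W]$ is a single block. Pick $v\in W$ with $\td_2(G[W]-v)\le d-1$. Using the definition of depth twice, we find a subinstance $S'$ of depth $2d-2$ inside $S$ such that $S'_u=\{a\}$ and $S'_v$ has one point. By induction, we can choose values from $S'$ on $W\setminus\{v\}$ that satisfy all edges there. Give $v$ its only value in $S'$.

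The edges at $v$ are satisfied too. If $v$ is a constraint, then $S'$ allows each of its elements only the corresponding entry of $s(v)$. If $v$ is an element, then every tuple allowed by $S'$ has the entry $s(v)$ at each position occupied by $v$. Also $s(u)=a$, since $S'_u=\{a\}$.

In general, order the blocks of $G[W]$ so that the first one contains $u$ and each of the others meets the union of the earlier ones in at most one node. Apply the previous case to the blocks in this order, each time with the original $S$, prescribing the value already chosen at the shared node if there is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) $\Rightarrow$ (2). By Theorem~\ref{thm:ladder}, there is $d$ bounding the $2$-treedepth of the incidence graphs of all obstructions. Suppose that $\rel I$ has a subinstance of depth $2d$. An obstruction that maps to $\rel I$ would inherit such a subinstance, and would map to $\rel A$ by Lemma~\ref{lem:blocks}. Hence no obstruction maps to $\rel I$, and $\rel I\to\rel B$.

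(2) $\Rightarrow$ (3). The structure $\Rk(\rel A)$ maps to itself, so it has a ranked subinstance. If $\Rk(\rel A)\not\to\rel B$, then Theorem~\ref{thm:depth} gives, for every $j$, a structure accepted by the $j$-th level that does not map to $\rel B$.

(3) $\Rightarrow$ (4) follows from Lemma~\ref{lem:ranked}.

(4) $\Rightarrow$ (5) $\Rightarrow$ (2). Every structure accepted by level $1$ is accepted by SAC, and every structure accepted by SAC has a cycle consistent subinstance.

(4) $\Rightarrow$ (6) $\Rightarrow$ (1). By (4) and Lemma~\ref{lem:cactus}, the cacti that do not map to $\rel A$ form an obstruction set, and cacti exclude a ladder.
\end{proof}

\section{Consequences}\label{sec:consequences}

The structure $\Rk(\rel A)$ is finite and can be computed from $\rel A$. Condition (3) therefore gives the following.

\begin{corollary}
It is decidable whether a given template is solved by some level of the singleton hierarchy, or equivalently, whether it has an obstruction set that excludes a ladder.
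\end{corollary}

Condition (3) also allows a comparison with other algorithms. The \emph{basic semidefinite relaxation} accepts $\rel I$ if there are real vectors $v_{u,a}$, for all nodes $u$ and all $a\in D_u$, with the following properties. For each $u$, the vectors $v_{u,a}$ are pairwise orthogonal and add up to the same unit vector. For each constraint $c=R(x_1,\dots,x_k)$, each $i$, and each $a\in A$, the vector $v_{x_i,a}$ is the sum of the vectors $v_{c,t}$ with $\pi_i(t)=a$. The following argument compares subsets by the lengths of their vectors, as is done in \cite{BK16}.

\begin{corollary}
A template solved by some level of the singleton hierarchy is solved by the basic semidefinite relaxation.
\end{corollary}

\begin{proof}
Given such vectors, fix a linear order on the space that contains them. Let $S_u=\{a\mid v_{u,a}\ne0\}$. By orthogonality, distinct subsets $T\subseteq S_u$ have distinct sums $\sum_{a\in T}v_{u,a}$, and proper subsets have strictly shorter sums. List the nonempty subsets by decreasing length of their sums, breaking ties by the fixed order. A set $U\subseteq S_{x_i}$ has the same sum as its preimage in $S_c$, so this is a ranked subinstance. Hence $\rel I\to\Rk(\rel A)\to\rel B$.
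\end{proof}

\subsection{Example: A template without a sandwich of bounded width}

If $\rel A\to\rel C\to\rel B$ for a finite structure $\rel C$ whose CSP has bounded width, then $(\rel A,\rel B)$ can be handled by the theory of CSPs. We show that Theorem~\ref{thm:main} is not confined to such templates. The example is based on Condorcet's paradox.

Let $A=\{1,2,3\}$. For $i\in A$, let $\chi_i\colon A\to A$ send $i$ to $1$ and the other two points to $2$, and let $E_i^{\rel A}$ be the graph of $\chi_i$. The structure $\rel A$ also has a ternary relation $R^{\rel A}$ consisting of
\[
  t_1=(1,3,2),\qquad t_2=(2,1,3),\qquad t_3=(3,2,1),\qquad t_4=(3,3,3).
\]
Note that $t_i$ is the only tuple with $i$-th entry $1$, and $t_{i^+}$ is the only tuple with $i$-th entry $2$, where $1^+=2$, $2^+=3$, and $3^+=1$. Put $\rel B=\Rk(\rel A)$.

\begin{proposition}
The template $(\rel A,\rel B)$ satisfies the conditions of Theorem~\ref{thm:main}, but there is no finite structure $\rel C$ of bounded width with $\rel A\to\rel C\to\rel B$.
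\end{proposition}

\begin{proof}
Condition (3) holds trivially. Suppose that $\rel C$ exists. We may assume that it is a core. SAC solves every CSP of bounded width \cite{Koz21}, so $\Rk(\rel C)\to\rel C$ by Theorem~\ref{thm:main}. Hence $\rel B=\Rk(\rel A)\to\Rk(\rel C)\to\rel C$, and therefore
\[
  \Rk(\rel B)\to\Rk(\rel C)\to\rel C\to\rel B.
\]
By Lemma~\ref{lem:ranked}, every structure with a cycle consistent subinstance over $\rel B$ then maps to $\rel B$. We show that this fails for the structure $\rel I$ with elements $x,y$ and constraints $R(x,x,x)$ and $E_i(x,y)$ for $i=1,2,3$.

Suppose that a homomorphism $\rel I\to\rel B$ sends $x$ to $\alpha$. The three rankings $\chi_{i*}\alpha$ coincide, and $1\in\supp\chi_{i*}\alpha$ exactly when $i\in\supp\alpha$. Thus $\supp\alpha=A$. There is also $\beta\in\Rk(R^{\rel A})$ with $\pi_{i*}\beta=\alpha$ for all $i$. If $\{1\}$ precedes $\{2\}$ in $\alpha$, then $\{t_i\}$ precedes $\{t_{i^+}\}$ in $\beta$ for all three $i$, which is impossible. The other order is symmetric. Hence $\rel I\not\to\rel B$.

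Writing sets as strings, consider the rankings
\[
  \alpha^+=(123,13,23,12,3,1,2),\qquad \alpha^-=(123,23,13,12,3,2,1),\qquad\gamma=(12,2,1).
\]
We have $\chi_{i*}\alpha^\pm=\gamma$ for all $i$. Give $t_1,t_2,t_3$ the weights $100,101,102$ in any order, give $t_4$ the weight $50$, and let $\beta$ list the nonempty subsets of $R^{\rel A}$ by decreasing weight. Then $\pi_{i*}\beta$ is $\alpha^+$ if $t_i$ is heavier than $t_{i^+}$, and $\alpha^-$ otherwise. It follows that $R^{\rel B}$ contains all six non-constant triples over $\{\alpha^+,\alpha^-\}$.

These triples, the pairs $(\alpha^\pm,\gamma)$, and the sets $S_x=\{\alpha^+,\alpha^-\}$ and $S_y=\{\gamma\}$ form a subinstance of $\rel I$ over $\rel B$. It is cycle consistent, since along any sequence of steps we can use the same value at every visit to $x$.
\end{proof}

\section{Conclusion}

We have shown that nesting singleton tests does not enlarge the class of promise templates solved by singleton arc consistency, and we have described this class by a finite structure and by obstruction sets. This resolves the collapse and decidability questions for obstruction sets that exclude a ladder. Both questions remain open for bounded width in general. Our proof does not even cover all obstruction sets of treewidth $2$, since ladders have this treewidth.

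The difference lies in what a test may forget. A nested singleton test can return to an earlier subinstance while keeping one newly found value. A general consistency test can keep several values while discarding the assumptions under which they were found, and the structures built in Lemma~\ref{lem:step} give no control over this. By Theorem~\ref{thm:main}, the full collapse to singleton arc consistency is equivalent to a positive answer to the following question: does $\Rk(\rel A)\to\rel B$ hold for every template $(\rel A,\rel B)$ of bounded width? A positive answer would also make bounded width decidable for promise CSPs.

\begin{thebibliography}{HJMSW22}

\bibitem[AD22]{AD22}
A.~Atserias and V.~Dalmau.
Promise constraint satisfaction and width.
In \emph{Proceedings of SODA 2022}.

\bibitem[Bar16]{Bar16}
L.~Barto.
The collapse of the bounded width hierarchy.
\emph{J. Logic Comput.}, 26(3), 2016.

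\bibitem[BBKO21]{BBKO21}
L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v sal.
Algebraic approach to promise constraint satisfaction.
\emph{J. ACM}, 68(4), 2021.

\bibitem[BK14]{BK14}
L.~Barto and M.~Kozik.
Constraint satisfaction problems solvable by local consistency methods.
\emph{J. ACM}, 61(1), 2014.

\bibitem[BK16]{BK16}
L.~Barto and M.~Kozik.
Robustly solvable constraint satisfaction problems.
\emph{SIAM J. Comput.}, 45(4), 2016.

\bibitem[CDG13]{CDG13}
H.~Chen, V.~Dalmau, and B.~Gru{\ss}ien.
Arc consistency and friends.
\emph{J. Logic Comput.}, 23(1), 2013.

\bibitem[C\v Z23]{CZ23}
L.~Ciardo and S.~\v Zivn\'y.
CLAP: A new algorithm for promise CSPs.
\emph{SIAM J. Comput.}, 52(1), 2023.

\bibitem[FV98]{FV98}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction: A study through Datalog and group theory.
\emph{SIAM J. Comput.}, 28(1), 1998.

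\bibitem[GR71]{GR71}
R.~L. Graham and B.~L. Rothschild.
Ramsey's theorem for $n$-parameter sets.
\emph{Trans. Amer. Math. Soc.}, 159, 1971.

\bibitem[HJMSW22]{HJMSW22}
T.~Huynh, G.~Joret, P.~Micek, M.~T. Seweryn, and P.~Wollan.
Excluding a ladder.
\emph{Combinatorica}, 42, 2022.

\bibitem[Koz21]{Koz21}
M.~Kozik.
Solving CSPs using weak local consistency.
\emph{SIAM J. Comput.}, 50(4), 2021.

\bibitem[Lar25]{Lar25}
A.~Larrauri.
Ineffectiveness for search and undecidability of PCSP meta-problems.
In \emph{Proceedings of FOCS 2025}.

\bibitem[RS86]{RS86}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B}, 41(1), 1986.

\bibitem[Zhu25]{Zhu25}
D.~Zhuk.
Singleton algorithms for the constraint satisfaction problem.
Preprint, 2025.

\end{thebibliography}

\end{document}
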